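\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T_L}
\newcommand{\bH}{\mathbf H}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\textit{#1}}\ }
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\title{\large\textbf{Global exact controllability to trajectories for the Navier-Stokes-Korteweg model by a localized force}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the compressible Navier-Stokes-Korteweg system in dimension $d\in\{1,2,3\}$, with general analytic coefficients and a pressure which need not be monotone. The control is a force acting on an arbitrary open set. On the torus, we prove that any two bounded trajectories with the same mass can be joined exactly in large time, however far apart they are. In particular, any liquid-vapour equilibrium can be turned into any other of the same mass. If one adds a spatially uniform force with a scalar amplitude, exact controllability holds for all smooth data and in any time. In a bounded domain with no-slip walls, we obtain local exact controllability to trajectories, and also to constant states from any open part of the boundary. The global proof uses the force to put the whole fluid in fast uniform motion, so that every particle visits the control region.
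\end{abstract}

{\scriptsize\tableofcontents}

\section{Introduction}

The density $\rho$ and the velocity $u$ of a viscous capillary fluid, subject to a force $f$ per unit mass, satisfy the Navier-Stokes-Korteweg system \cite{DS}
\begin{equation}\label{NSK}
\begin{cases}
\partial_t\rho+\dv(\rho u)=0,\\
\rho(\partial_tu+u\cdot\nabla u)-\mathcal A(\rho)u+\rho\nabla m(\rho)=\rho f.
\end{cases}
\end{equation}
Here $\mathcal A(\rho)u=\dv(2\mu(\rho)D_Su)+\nabla(\nu(\rho)\dv u)$, where $D_Su$ is the symmetric gradient. The pressure $P$ and the capillarity $\kappa$ enter through the chemical potential
$$
m(\rho)=W'(\rho)-\kappa(\rho)\Delta\rho-\tfrac12\kappa'(\rho)|\nabla\rho|^2,\qquad \rho W''(\rho)=P'(\rho).
$$
Thus $\rho\nabla m(\rho)$ is $\nabla P(\rho)$ minus the divergence of the Korteweg tensor. The density ranges in an open interval $I\subset(0,\infty)$, and we assume throughout that
\begin{enumerate}
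\item[\bf(H1)] $\mu$, $\nu$, $\kappa$ and $P$ are real-analytic on $I$;
\item[\bf(H2)] $\kappa>0$, $\mu>0$, $2\mu+\nu>0$ and $2\mu+d\nu\geq0$ on $I$.
\end{enumerate}
No sign is imposed on $P'$, so the van der Waals law is allowed. The system may then have many \emph{equilibria}, that is, smooth densities $\rho_e$ for which $m(\rho_e)$ is constant. They describe interfaces, droplets and bubbles.

The control theory of \eqref{NSK} was started by Tendani Soler \cite{TS}. On the torus, and with controls in both equations, \cite{TS} proves local exact controllability to constant states, in any time and from any open set. Two problems are left open there: using a force alone, and controlling from a part of the boundary. We treat both, but our main concern is the global question. Can a force, applied in a small region, bring the fluid from one configuration to a completely different one?

\medskip
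{\bf Main results.} Let $d\in\{1,2,3\}$. The domain $M$ is either the torus $\T=(\R/L\mathbb Z)^d$ or a smooth bounded connected open set $\Omega\subset\R^d$. In the second case we impose
\begin{equation}\label{BC}
u=0,\qquad\partial_n\rho=0\qquad\text{on }\partial\Omega.
\end{equation}
Set $\bH^k=H^{k+1}(M)\times H^k(M)^d$, with norm $\|\cdot\|_k$. A \emph{state} is a pair $U=(\rho,u)\in\bH^1$ with $\rho(\overline M)\subset I$, satisfying \eqref{BC} if $M=\Omega$. Its \emph{mass} is $\int\rho$. A \emph{solution} on $[0,T]$ is a curve of states satisfying \eqref{NSK} and belonging to
$$
L^2(0,T;\bH^2)\cap H^1(0,T;\bH^0)\subset\mathcal C([0,T];\bH^1).
$$
It is \emph{free} if $f=0$. We fix a non-empty open set $\omega\subset M$. A \emph{control} is a force $f\in L^2((0,T)\times M)^d$ vanishing outside $\omega$. No force can change the mass.

A \emph{bounded trajectory} is a smooth free solution on $[0,\infty)$ which is bounded in $\bH^1$ and whose density stays in a compact subset of $I$.

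\begin{theo}\label{T1}
Let $M=\T$, and let $U^0$ and $\overline U$ be two bounded trajectories with the same mass. There exists $T_0>0$ such that, for every $T\geq T_0$, there are a control $f$ and a corresponding solution $U$ with
$$
U(0)=U^0(0),\qquad U(T)=\overline U(T).
$$
\end{theo}

There is no smallness or closeness assumption, and no condition on $\omega$. Equilibria are bounded trajectories, so any two of them with the same mass, stable or not, can be joined exactly. In dimension one, for a large class of laws, the theorem covers all smooth data.

\begin{coro}\label{C1}
Let $M=\T$ and $d=1$. Assume that $W$ can be chosen non-negative, and that the integral of $\sqrt{\kappa(1+W)}$ diverges at both ends of $I$. Then every smooth state generates a bounded trajectory. Hence every smooth state can be steered exactly to every smooth free solution of the same mass.
\end{coro}

One more scalar control removes both the boundedness assumption and the waiting time. Fix $\mathbf e\in\R^d$ with $k\cdot\mathbf e\neq0$ for all $k\in\mathbb Z^d\setminus\{0\}$.

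\begin{theo}\label{T2}
Let $M=\T$ and $T>0$. Let $U_0$ be a smooth state, and $\overline U$ a smooth free solution on $[0,T]$ with the same mass. There are a control $f$, a function $g\in L^\infty(0,T)$, and a solution $U$ with force $f+g(t)\mathbf e$, such that $U(0)=U_0$ and $U(T)=\overline U(T)$.
\end{theo}

Both theorems use a local result, which also holds in the presence of walls. We write $S_tU_1$ for the free solution with initial state $U_1$.

\begin{theo}\label{T3}
Let $M=\T$ or $M=\Omega$, let $T>0$, and let $\overline U$ be a smooth free solution on $[0,T]$. There exists $\delta>0$ with the following property. If the states $U_0$ and $U_1$ have the mass of $\overline U$ and are $\delta$-close to $\overline U(0)$ in $\bH^1$, then $S_tU_1$ exists on $[0,T]$, and some control steers $U_0$ to $S_TU_1$ in time $T$.
\end{theo}

\begin{coro}\label{C2}
Let $\Gamma\subset\partial\Omega$ be non-empty and open, let $\rho_\star\in I$ and $T>0$. For every state $U_0$ close enough to $(\rho_\star,0)$ in $\bH^1$, system \eqref{NSK} with $f=0$ has a solution $U$ in $(0,T)\times\Omega$, with the above regularity, which satisfies \eqref{BC} on $\partial\Omega\setminus\Gamma$ and
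$$
U(0)=U_0,\qquad U(T)=(\rho_\star,0).
$$
\end{coro}

The controls in Corollary \ref{C2} are the traces of $u$ and $\partial_n\rho$ on $\Gamma$.

\begin{rem}
Under {\bf(H1)}--{\bf(H2)} alone, Theorem \ref{T1} is false in dimension one if one asks for an arbitrarily small $T_0$, or allows all smooth initial states; see Proposition \ref{obs}. Hypothesis {\bf(H1)} is stronger than the finite regularity assumed in \cite{TS}, but the usual constitutive laws satisfy it.
\end{rem}

To our knowledge, Theorems \ref{T1} and \ref{T2} are the first global controllability results for this system. Without capillarity, the local results of \cite{EGGP,EGG} require the target flow to sweep the domain. For incompressible fluids, global results go back to Coron's return method \cite{Co,CF}, and recent preprints treat no-slip walls in small time \cite{NS1,NS2}. In that setting the pressure transmits a large acceleration instantly to the whole fluid, a mechanism which is not available here.

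Our proof is a form of the return method, and it combines several earlier ideas. Moving along a curve of steady states is the method of Coron and Tr\'elat \cite{CT}. It cannot be applied directly, since we know of no such curve between two given equilibria. We use it only along the Galilean images of one equilibrium, in order to reach a large speed. That a large mean velocity averages a force was used by Cyranka and Zgliczy\'nski \cite{CZ} to study long-time dynamics. An additional uniform control appears in Chapouly's work on the Burgers equation \cite{Ch}, and moving control regions in \cite{CRZ}.

For the local result, we follow \cite{EGG,TS} in working with the divergence of the adjoint velocity. We do not diagonalize the resulting system as in \cite{TS}, because its two eigenvalues may cross when the density varies. Instead we combine an elliptic estimate with analyticity in time, in the spirit of \cite{LO,EMZ}. Boundary terms are absorbed by regularity estimates, as in \cite{CG}.

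\medskip
{\bf Cauchy theory.} Local strong solutions are constructed in \cite{DD,Ko}, and the stability of equilibria is studied in \cite{GKT}. For certain power laws on the torus with $d=2,3$, arbitrarily large data give global strong solutions \cite{GHMZ}, and their uniform bounds and large-time behaviour are the subject of \cite{HM}. Whenever such bounds hold, the boundedness assumption of Theorem \ref{T1} is automatic. Our proofs do not use these large-data results.

\medskip
{\bf Open problems.} We do not know whether the uniform force can be removed from Theorem \ref{T2} when $d\geq2$. We also have no global result in a bounded domain, since walls destroy the Galilean invariance.

\medskip
\noindent{\bf Outline of the article.} Section \ref{S2} collects the perturbation theory, and Section \ref{S3} presents the strategy and the adjoint system. The observability inequality is proved in Section \ref{S4} and the local results in Section \ref{S5}. Section \ref{S6} deals with fast streams, Section \ref{S7} proves the global results, and Section \ref{S8} is devoted to dimension one. The appendices contain the Carleman estimate and a resolvent estimate.

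\medskip
\noindent{\bf Notation.} The operator $\Pi$ subtracts the mean over $M$, and $\curl w=(\partial_iw_j-\partial_jw_i)_{i,j}$. The symbol $\mathcal D_j$ denotes a differential operator of order at most $j$, which may change from line to line. An unlabelled norm of a function is its $L^2$ norm. Boundary conditions are to be ignored on the torus.

\section{Solutions close to a smooth solution}\label{S2}

\subsection{The linear operators}

Let $H=\{(a,w)\in\bH^0:\int a=0\}$, with scalar product $\int\nabla a\cdot\nabla b+\int w\cdot z$. Let $X$ and $D$ be the subspaces of $H\cap\bH^1$ and $H\cap\bH^2$ defined by $\partial_na=0$ and $w=0$ on $\partial M$. Then $X=[H,D]_{1/2}$.

We say that $A$ is \emph{of Korteweg type} if
\begin{equation}\label{type}
A(a,w)=\big(\Pi(\alpha\dv w),\ \beta_1\Delta w+\beta_2\nabla\dv w+\gamma\nabla\Delta a\big)+A_{\rm low}(a,w),
\end{equation}
where the coefficients are smooth on $\overline M$, with $\alpha\gamma<0$, $\beta_1>0$ and $\beta_1+\beta_2>0$, and where $A_{\rm low}$ is bounded from $X\cap\bH^{k+1}$ to $H\cap\bH^k$ for all $k\geq0$. The next lemma is proved in Appendix \ref{AppB}.

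\begin{lem}\label{gen}
An operator of Korteweg type, with domain $D$, generates an analytic semigroup on $H$. For large $\zeta_0$, the operator $\zeta_0-A$ is an isomorphism from $D\cap\bH^{k+2}$ onto $H\cap\bH^k$ for every $k\geq0$.
\end{lem}

On a time interval, let $\E=L^2(D)\cap H^1(H)$, and include $\sup_t\|\cdot\|_X$ in its norm. Generators of analytic semigroups on a Hilbert space have maximal $L^2$-regularity, and this extends to families $A(t)$ which are continuous in $\mathcal L(D,H)$, see \cite{PS}. So the problem $V'=A(t)V+G$, $V(0)=V_0$, has a unique solution, and
\begin{equation}\label{MR}
\|V\|_\E\leq C\big(\|V_0\|_X+\|G\|_{L^2(H)}\big).
\end{equation}
The constant is uniform over subintervals, and under small real or complex perturbations of $A(t)$ in $\mathcal L(D,H)$.

\subsection{The nonlinear equation}

We write \eqref{NSK} as $U'=\F(U)+(0,f)$, where
$$
\F(\rho,u)=\big(-\dv(\rho u),\ -u\cdot\nabla u+\rho^{-1}\mathcal A(\rho)u-\nabla m(\rho)\big).
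$$
The second component is a sum of analytic functions of $\rho$, each multiplied by one of
$$
\partial^2u,\quad\partial^3\rho,\quad u\,\partial u,\quad\partial\rho\,\partial u,\quad\partial\rho\,\partial^2\rho,\quad(\partial\rho)^3,\quad\partial\rho.
$$
Since $d\leq3$, the space $H^2$ is an algebra and $H^1\subset L^6$. Hence $\F(U)=\mathbb A(U)U$, where $\mathbb A$ is analytic from $\{U\in\bH^1:\rho(\overline M)\subset I\}$ to $\mathcal L(\bH^2,\bH^0)$. Likewise $\F$ is analytic from $\bH^{k+2}$ to $\bH^k$.

Let $\overline U=(\bar\rho,\bar u)$ be a smooth solution on $[0,T]$, free or not. The linearized operator $A(t)=\F'(\overline U(t))$ is
\begin{equation}\label{lin}
A(a,w)=\big(-\dv(\bar\rho w+a\bar u),\ \beta_1\Delta w+\beta_2\nabla\dv w+\kappa\nabla\Delta a+\mathcal D_2a+\mathcal D_1w\big),
\end{equation}
where $\beta_1=\mu/\bar\rho$, $\beta_2=(\mu+\nu)/\bar\rho$, and $\mu,\nu,\kappa$ are evaluated at $\bar\rho$. It is of Korteweg type. Set $\mathcal N(V)=\F(\overline U+V)-\F(\overline U)-AV$. For $V,V'$ small in $\bH^1$, Taylor's formula for $\mathbb A(U)U$ gives
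\begin{equation}\label{NL}
\|\mathcal N(V)-\mathcal N(V')\|_0\lesssim(\|V\|_1+\|V'\|_1)\|V-V'\|_2+(\|V\|_2+\|V'\|_2)\|V-V'\|_1.
\end{equation}
The first component of $\mathcal N(a,w)$ is $-\dv(aw)$, which has mean zero if $w=0$ on $\partial M$. By \eqref{MR}, \eqref{NL} and the contraction principle, we obtain the following lemma.

\begin{lem}\label{pert}
There are $\eps_0,C>0$, uniform over subintervals of $[0,T]$, with the following property. Let $R_0\in X$, $G\in L^2(H)$ and $Q\in L^2(\bH^2)\cap\mathcal C(\bH^1)$ have norms at most $\eps\leq\eps_0$, and let the velocity component of $Q$ vanish on $\partial M$. Then
$$
R'=A(t)R+G+\mathcal N(R+Q),\qquad R(0)=R_0,
$$
has a unique solution, and $\|R\|_\E\leq C\eps$. It differs in $\E$ by at most $C\eps^2$ from the solution of the same problem without $\mathcal N$.
\end{lem}

\begin{lem}\label{ana}
Let $\overline U$ be smooth and free, let $t_0\in(0,T)$ and $k\geq1$. On states $U_1$ with the mass of $\overline U$, the map $(t,U_1)\mapsto S_tU_1$ is real-analytic near $(t_0,\overline U(0))\in\R\times\bH^1$, with values in $\bH^k$.
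\end{lem}

\begin{proof}
We use Angenent's parameter trick \cite{An}. By \eqref{MR} and the analytic implicit function theorem, the solution in $\overline U+\E$ of $U'=\vartheta\F(U)$, $U(0)=U_1$, is analytic in $(\vartheta,U_1)$ near $(1,\overline U(0))$. Its value at $t_0$ is $S_{\vartheta t_0}U_1$. This proves the case $k=1$.

Set $V=S_tU_1-\overline U(t_0)$ and $\Psi(V)=\zeta_0V-\F(\overline U(t_0)+V)$. For almost every $t$ we have $V\in D$ and $\Psi(V)=G$, where $G=\zeta_0V-\partial_tV$. By Lemma \ref{gen}, $\Psi$ is an analytic local diffeomorphism near $0$ from $D\cap\bH^{j+2}$ to $H\cap\bH^j$, for each $j$. Since $V$ is small in $X$, estimate \eqref{NL} gives $\|V\|_2\lesssim\|G-\Psi(0)\|_0$. So $V$ is small in $D$, and it is the image of $G$ by the local inverse of $\Psi$. If $V$ is analytic with values in $\bH^j$, then so is $G$, and therefore $V$ is analytic with values in $\bH^{j+2}$.
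\end{proof}

\section{Strategy}\label{S3}

\subsection{The local problem}

Let $\overline U$ be as in Theorem \ref{T3}, and let $t_0=T/2$. We apply Lemma \ref{ana} with a large fixed $k$. For all $U_1$ near $\overline U(0)$, the solution $S_tU_1$ extends holomorphically, with values in $\bH^k$, to a fixed complex disc $\mathcal O$ centred at $t_0$. After shrinking $\mathcal O$ and the neighbourhood of $\overline U(0)$, it is as close as we wish to $\overline U(t_0)$.

Let $A(t)$, $t\in\mathcal O$, be the operator \eqref{lin} associated with $S_tU_1=(\bar\rho,\bar u)$. Fix $J=[t_0,t_0+\tau]\subset\mathcal O$ with $\tau\leq\min(1,T/4)$. Below, only finitely many derivatives of the coefficients are used, and all operators are small perturbations of their values at $\overline U(t_0)$. \emph{All constants are therefore uniform in $U_1$ and in $t\in\mathcal O$.}

We first compute the adjoint. Fix a ball $\omega_0\Subset\omega$. For $Z=(b,z)\in X$, set
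$$
\sigma=-\Delta b+\frac1{|\omega_0|}\int_{\omega_0}\Delta b.
$$
For $(a,w)$ and $Z$ in $D$, the boundary conditions give
$$
-\int\nabla\dv(\bar\rho w+a\bar u)\cdot\nabla b=\int(\bar\rho w+a\bar u)\cdot\nabla\sigma,\qquad
\int\kappa\nabla\Delta a\cdot z=\int\nabla a\cdot\nabla\dv(\kappa z).
$$
Hence $\langle A(a,w),Z\rangle=\langle(a,w),A^\dagger Z\rangle$, where
$$
A^\dagger Z=\big(\dv(\kappa z)+b_1,\ \beta_1\Delta z+\beta_2\nabla\dv z+\bar\rho\nabla\sigma+\mathcal D_1z\big).
$$
Here $b_1$ has mean zero and solves the Neumann problem
$$
\int\nabla b_1\cdot\nabla a=\int a\,\bar u\cdot\nabla\sigma+\int\mathcal D_2a\cdot z\qquad\text{for all $a$ of mean zero}.
$$
After one integration by parts on the right, elliptic regularity gives $\|b_1\|_{H^{k+1}}\lesssim\|Z\|_{k+1}$. So $A^\dagger$ is of Korteweg type, with $\alpha=\kappa$ and $\gamma=-\bar\rho$. Moreover $A^\dagger(t)$ is holomorphic on $\mathcal O$.

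Write $\dot Z=A^\dagger(t)Z$, and put a dot on the quantities built from $\dot Z$. For $Z\in D\cap\bH^3$ we then have
\begin{equation}\label{adj}
\begin{cases}
\dot\sigma=-\kappa\Delta\dv z+\bar u\cdot\nabla\sigma+\mathcal D_2z+c_Z,\\
\dot z=\beta_1\Delta z+\beta_2\nabla\dv z+\bar\rho\nabla\sigma+\mathcal D_1z,
\end{cases}
\end{equation}
where $c_Z$ is the constant for which the first right-hand side has mean zero on $\omega_0$.

The key estimate regards \eqref{adj} as an elliptic system for $Z$, with $\dot Z$ given. It observes only the velocity component.

\begin{prop}\label{stat}
There are $C,s_0>0$ and, for each $s\geq s_0$, a norm $p_s$ on $X$, independent of $t$, with $\|\cdot\|_X\leq p_s\leq e^{Cs}\|\cdot\|_X$ and the following property. If $t\in\mathcal O$, $Z\in D\cap\bH^3$ and $\dot Z=A^\dagger(t)Z\in X$, then
\begin{equation}\label{statest}
p_s(Z)\leq Cs^{-3/2}p_s(\dot Z)+e^{Cs}\big(\|z\|_{H^3(\omega_0)}+\|\dot z\|_{H^1(\omega_0)}\big).
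\end{equation}
\end{prop}

The proof is in Appendix \ref{AppA}. Because $3/2>1$, this estimate and analyticity in time imply observability.

\begin{prop}\label{obsv}
Let $[t_1,t_2]\subset J$ and $\ell=t_2-t_1$. Every solution of $-Z'=A^\dagger(t)Z$ with $Z(t_2)\in X$ satisfies
\begin{equation}\label{obsineq}
\|Z(t_1)\|_X\leq e^{C/\ell^2}\|z\|_{L^2((t_1,t_2)\times\omega)}.
\end{equation}
Consequently, for every $V_1\in X$ there is a control $f$, linear in $V_1$ and of norm at most $e^{C/\ell^2}\|V_1\|_X$, such that the solution of $V'=A(t)V+(0,f)$, $V(t_1)=V_1$, satisfies $V(t_2)=0$.
\end{prop}

\subsection{The global problem}

Let $M=\T$ and let $\xi(t)\in\R^d$ be a smooth curve. If $(\tilde\rho,\tilde u)$ solves \eqref{NSK} with force $\tilde f$, then
\begin{equation}\label{frame}
(\rho,u)(t,x)=(\tilde\rho,\tilde u+\xi')(t,x-\xi(t))\quad\text{solves \eqref{NSK} with force}\quad\tilde f(t,x-\xi(t))+\xi''(t).
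\end{equation}
In particular, each equilibrium $\rho_e$ gives a connected family of states
$$
E(y,c)=(\rho_e(\cdot-y),c),\qquad y\in\T,\ c\in\R^d,\qquad S_tE(y,c)=E(y+tc,c).
$$
By Theorem \ref{T3}, we can move through this family and reach the velocity $N\mathbf e$ with $N$ large. In the frame of the fluid, $\omega$ then sweeps the torus quickly, and a localized force acts on average like a force applied everywhere. We use it to deform one equilibrium into the other, approximately.

The radius given by Theorem \ref{T3} may shrink as $N\to\infty$, so it does not correct this error directly. We first halve the error repeatedly, in a neighbourhood that does not depend on $N$. Then we remove it exactly and slow the fluid down.

\section{Proof of Proposition \ref{obsv}}\label{S4}

Set $B=\|Z(t_2)\|_X$ and $\eps=\|z\|_{L^2((t_1,t_2)\times\omega)}$, so that $\eps\lesssim B$. Let $t_m$ be the midpoint of $[t_1,t_2]$. Constants do not depend on $\ell$.

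\step{Step 1: Complex times.} For real $\vartheta$ near $1$, the function $Z^\vartheta(t)=Z(t_2+\vartheta(t-t_2))$ solves
$$
-\partial_tZ^\vartheta=\vartheta A^\dagger(t_2+\vartheta(t-t_2))Z^\vartheta\quad\text{on }[t_m,t_2],\qquad Z^\vartheta(t_2)=Z(t_2).
$$
Fix a small $\eta\in(0,1/2)$. For complex $\vartheta$ with $|\vartheta-1|\leq2\eta$, this is a small perturbation of the case $\vartheta=1$. By \eqref{MR}, its solution is holomorphic in $\vartheta$, with norm $\lesssim B$ in $\E$.

Let $\mathcal O_j$ be the closed disc of centre $t_m$ and radius $2^{-j}\eta\ell$. Evaluating at $t_m$, we see that $Z$ extends holomorphically to $\mathcal O_0$, with $\|Z\|_X\lesssim B$. By analytic continuation,
$$
Z=(\zeta_0-A^\dagger(t))^{-1}(\zeta_0Z+Z')
$$
in this disc. Applying Lemma \ref{gen} and Cauchy's inequality twice, we find that $Z$ is holomorphic with values in $D\cap\bH^5$, and that $\|Z\|_5\lesssim\ell^{-2}B$ on $\mathcal O_1$.

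\step{Step 2: The observed terms.} The $L^2(\omega_0)$-valued holomorphic function $t\mapsto\int_{t_m}^tz$ is $O(B)$ on $\mathcal O_0$, and it is bounded by $\eps$ on the real diameter. By the two-constants theorem in each half-disc, it is $O(\eps^{\theta_0}B^{1-\theta_0})$ on $\mathcal O_1$, for an absolute $\theta_0\in(0,1)$. Cauchy's inequality then bounds $z$ and $z'$ in $L^2(\omega_0)$ on $\mathcal O_2$. Interpolating with the $H^5$ bounds from Step 1, we get, for a fixed $\theta\in(0,1)$,
\begin{equation}\label{small}
\|z(t)\|_{H^3(\omega_0)}+\|z'(t)\|_{H^1(\omega_0)}\lesssim\ell^{-3}\eps^\theta B^{1-\theta}\qquad(t\in\mathcal O_2).
\end{equation}

\step{Step 3: An interpolation inequality.} Let $\varrho=s^{3/2}/(2eC)$, with $C$ as in \eqref{statest}. Let $t_*$ maximize $e^{-\varrho|t-t_m|}p_s(Z(t))$ over $\mathcal O_2$. In particular,
$$
\|Z(t_m)\|_X\leq e^{-\varrho|t_*-t_m|}p_s(Z(t_*)).
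$$
If $t_*$ is within $1/\varrho$ of the boundary of $\mathcal O_2$, the right-hand side is $\lesssim e^{Cs-\varrho\eta\ell/4}B$.

Otherwise the circle $|t-t_*|=1/\varrho$ lies in $\mathcal O_2$, and $p_s(Z(t))\leq e\,p_s(Z(t_*))$ on it. Cauchy's inequality gives $p_s(Z'(t_*))\leq e\varrho\,p_s(Z(t_*))$. Now apply \eqref{statest} at $t_*$, where $\dot Z=-Z'$. Its first right-hand term is at most half of the left-hand side, and the second is bounded by \eqref{small}.

In both cases, for some $c>0$,
$$
\|Z(t_1)\|_X\lesssim\|Z(t_m)\|_X\lesssim e^{Cs-c\ell s^{3/2}}B+e^{Cs}\ell^{-3}\eps^\theta B^{1-\theta}.
$$
Take $s=K/\ell^2$ with a large fixed $K$, and use Young's inequality. For some $C_0>0$,
\begin{equation}\label{interp}
\|Z(t_1)\|_X^2\leq e^{-1/\ell^2}\|Z(t_2)\|_X^2+e^{C_0/\ell^2}\|z\|^2_{L^2((t_1,t_2)\times\omega)}.
\end{equation}

\step{Step 4: Conclusion.} We use Miller's telescoping argument \cite{Mi}. Let $q^2=C_0/(C_0+1)$, $\tau_j=t_2-q^j\ell$ and $\ell_j=\tau_{j+1}-\tau_j$. On $[\tau_j,\tau_{j+1}]$, inequality \eqref{interp} reads
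$$
e^{-C_0/\ell_j^2}\|Z(\tau_j)\|_X^2-e^{-C_0/\ell_{j+1}^2}\|Z(\tau_{j+1})\|_X^2\leq\|z\|^2_{L^2((\tau_j,\tau_{j+1})\times\omega)}.
$$
Summing over $j\geq0$ gives \eqref{obsineq}.

Finally, $\langle V(t_2),Z(t_2)\rangle=\langle V_1,Z(t_1)\rangle+\iint f\cdot z$. By \eqref{obsineq}, the map $z\mathbf 1_\omega\mapsto-\langle V_1,Z(t_1)\rangle$ is a well-defined bounded linear form. Let $f$ be its Riesz representative in the closure of its domain. Then $V(t_2)$ is orthogonal to $X$, so $V(t_2)=0$.\qed

\section{Proof of Theorem \ref{T3} and Corollary \ref{C2}}\label{S5}

\begin{proof}[Proof of Theorem \ref{T3}]
By Lemma \ref{pert}, the free solutions issued from $U_0$ and $U_1$ exist on $[0,T]$, and they differ by $O(\delta)$ in $X$. We apply no control before $t_0$. On $J$ we use a quadratic iteration, as in \cite{ACU}.

Split $J$ into consecutive intervals $J_j$, $j\geq0$, whose lengths are proportional to $2^{-j/4}$. Let $\delta_j$ be the $X$-norm of $U-S_tU_1$ at the left end of $J_j$. On $J_j$, use the control of Proposition \ref{obsv} for this initial difference. By Lemma \ref{pert}, there is a constant $K$, which we may take large, with the following property. As long as $\eps_j:=\exp(K2^{j/2})\delta_j$ is at most $\eps_0$, the solution exists on $J_j$, the control and $U-S_tU_1$ have norms $O(\eps_j)$ there, and $\delta_{j+1}\leq\eps_j^2$.

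Take $\delta$ so small that $\delta_0\leq e^{-4K}$. Since $6>4\sqrt2$, induction gives
$$
\delta_j\leq\exp(-4K2^{j/2}),\qquad\eps_j\leq\exp(-3K2^{j/2}).
$$
The $\eps_j$ are summable. So the pieces form a control and a solution on $J$, and $U=S_tU_1$ at $t=t_0+\tau$. After that time we apply no control.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Enlarge $\Omega$ across $\Gamma$ to a smooth bounded connected domain $\widetilde\Omega$ with $\partial\Omega\setminus\Gamma\subset\partial\widetilde\Omega$, and choose a ball $\omega\Subset\widetilde\Omega\setminus\overline\Omega$. Let $\mathcal E$ be an extension operator from $\Omega$ to $\widetilde\Omega$, bounded on $H^j$ for $j\leq3$. By adding multiples of a bump function supported in $\omega$, we may assume that its values have mean zero.

Write $U_0=(\rho_0,u_0)$, and let $\Delta_N$ be the Neumann Laplacian of $\Omega$. Take a smooth $\eta$ with $\eta(0)=1$ and $\eta=0$ on $[T/2,T]$, and set
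$$
Q(t)=\big(\eta(t)\,\mathcal Ee^{t\Delta_N}(\rho_0-\rho_\star),\ 0\big).
$$
This function is small in $L^2(\bH^2)\cap H^1(H)$, and it satisfies \eqref{BC} on $\partial\Omega\setminus\Gamma$. Apply Lemma \ref{pert} in $\widetilde\Omega$ around $(\rho_\star,0)$, with $G=AQ-Q'$ and $R_0=(0,u_0\mathbf 1_\Omega)$.

Then $U=(\rho_\star,0)+Q+R$ solves \eqref{NSK} with $f=0$ on $[0,T/2]$, satisfies \eqref{BC} on $\partial\Omega\setminus\Gamma$, and starts from an extension of $U_0$. Moreover $U(T/2)-(\rho_\star,0)$ is a small element of $X$. We apply Theorem \ref{T3} in $\widetilde\Omega$ on $[T/2,T]$, and restrict to $\Omega$.
\end{proof}

\section{Controllability in a fast stream}\label{S6}

From now on $M=\T$. The first lemma lets us accelerate and brake the fluid.

\begin{lem}\label{gal}
Let $\rho_e$ be an equilibrium, with Galilean family $E(y,c)$.
\begin{enumerate}
\item For each $K$ there is $\delta_K>0$ such that, if $|c|\leq K$, every state of the same mass which is $\delta_K$-close to $E(y,c)$ can be steered to $E(y+c,c)$ in time $1$.
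\item Any $E(y,c)$ can be steered to any $E(y',c')$, in every sufficiently large time.
\end{enumerate}
\end{lem}

\begin{proof}
Item 1 follows from Theorem \ref{T3} and the compactness of $\{E(y,c):y\in\T,\ |c|\leq K\}$. It shows that, for bounded velocities, $E(y,c)$ can be steered to $E(y_1+c_1,c_1)$ whenever $(y_1,c_1)$ is close enough to $(y,c)$.

Finitely many such steps bring $E(y,c)$ to a state of velocity $0$. There is also $y''$ such that finitely many steps bring $E(y'',0)$ to $E(y',c')$, because the total displacement along a chosen sequence of velocities is known in advance. In between, we move to $E(y'',0)$ by small steps at velocity $0$, and we wait there as long as we wish.
\end{proof}

Fix $\chi\in\mathcal C_c^\infty(\omega)$ with mean $1$ over $\T$. Let $h\in\mathcal C^\infty([0,T])$ be such that $h'$ has finitely many zeros. For $y_0\in\T$, set
$$
\xi(t)=y_0+Nh(t)\mathbf e,\qquad\chi_N(t,y)=\chi(y+\xi(t)),\qquad\Theta_N(t,y)=\int_0^t(\chi_N-1)\,dt'.
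$$
By \eqref{frame}, a force $\chi_NF$ in the moving frame corresponds, in the fixed frame, to a force supported in $\omega$ plus the uniform force $Nh''\mathbf e$.

For $k\in\mathbb Z^d\setminus\{0\}$, the integral $\int_0^t\exp(2\pi iN(k\cdot\mathbf e)h/L)\,dt'$ tends to $0$ as $N\to\infty$, uniformly in $t$. This follows from an integration by parts away from the zeros of $h'$. Expanding $\chi$ in a Fourier series, we deduce that
\begin{equation}\label{avg}
\Theta_N\to0\quad\text{in }\mathcal C([0,T];\mathcal C^j(\T))\text{ for every }j,\text{ uniformly in }y_0.
\end{equation}

\begin{lem}\label{approx}
Let $U_0$ and $U_1$ be smooth states with the same mass. There is a smooth field $F$ such that, for large $N$, the solution with initial state $U_0$ and force $\chi_NF$ exists on $[0,T]$. Its value at time $T$ tends to $U_1$ in $\bH^1$ as $N\to\infty$, uniformly in $y_0$.
\end{lem}

\begin{proof}
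\step{Step 1: A force acting everywhere.} Write $U_i=(\rho_i,u_i)$. Let $\theta$ increase smoothly from $0$ to $1$ on $[0,T]$, with $\theta'(0)=\theta'(T)=0$. Let $\eta\in\mathcal C_c^\infty(-1,1)$ satisfy $\eta(0)=1$ and $\int_0^1\eta=0$. Define
$$
j=\eta\Big(\frac t\eps\Big)\rho_0u_0+\eta\Big(\frac{T-t}\eps\Big)\rho_1u_1+\theta'\,\nabla\Delta^{-1}(\rho_0-\rho_1),\qquad\bar\rho=\rho_0-\int_0^t\dv j.
$$
Then $\bar\rho=(1-\theta)\rho_0+\theta\rho_1+O(\eps)$ has values in $I$ for small $\eps$. The pair $\overline U=(\bar\rho,j/\bar\rho)$ goes from $U_0$ to $U_1$ and satisfies the continuity equation. We define $F$ by $\overline U'=\F(\overline U)+(0,F)$.

\step{Step 2: Localization.} Let $Q=(0,\Theta_NF)$. The function $\overline U+Q+R$ is a solution with force $\chi_NF$ and initial state $U_0$ if and only if
$$
R'=A(t)R+\big[A(t)Q-(0,\Theta_N\partial_tF)\big]+\mathcal N(R+Q),\qquad R(0)=0.
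$$
By \eqref{avg}, $Q$ and the bracket tend to $0$ in the norms of Lemma \ref{pert}. Hence $R$ exists and tends to $0$ in $\E$.
\end{proof}

\begin{lem}\label{half}
Let $T=1$ and $h(t)=t$. Let $\rho_e$ be an equilibrium and $E=(\rho_e,0)$. There are $\delta_*,N_*>0$ with the following property. For all $N\geq N_*$, all $y_0$, and every state $U_0$ with the mass of $E$ and $\|U_0-E\|_1\leq\delta_*$, there is $F\in L^2$ such that the solution with initial state $U_0$ and force $\chi_NF$ satisfies
$$
\|U(1)-E\|_1\leq\tfrac12\|U_0-E\|_1.
$$
\end{lem}

\begin{proof}
Let $A=\F'(E)$. The semigroup $e^{tA}$ is compact on $X$ for $t>0$. Proposition \ref{obsv} provides null controls on an interval $J=[1/2,1/2+\tau]\subset[1/2,3/4]$.

Let $\mathcal K:X\to L^2(J\times\T)^d$ send $V_0$ to the null control of $e^{A/2}V_0$. Let $\Lambda:L^2(J\times\T)^d\to X$ send $f$ to the value at time $1$ of the solution of $V'=AV+(0,f)$, $V(0)=0$. Both operators are compact, because of the free evolution before and after $J$. By construction $e^A+\Lambda\mathcal K=0$.

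The operators of multiplication by $\chi_N-1$ are uniformly bounded on $L^2$. By \eqref{avg} and an integration by parts in time, they tend to $0$ in the weak operator topology, uniformly in $y_0$. Composing on both sides with compact operators gives convergence in norm. So, for $N\geq N_*$,
$$
\|e^A+\Lambda\chi_N\mathcal K\|_{\mathcal L(X)}=\|\Lambda(\chi_N-1)\mathcal K\|_{\mathcal L(X)}\leq\tfrac14.
$$
Take $V_0=U_0-E$ and $F=\mathcal KV_0$. Then $\|\chi_NF\|_{L^2}\lesssim\|V_0\|_1$, uniformly in $N$ and $y_0$. Lemma \ref{pert} gives $\|U(1)-E\|_1\leq\frac14\|V_0\|_1+C\|V_0\|_1^2$, with $C$ independent of $N$ and $y_0$.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S7}

We first show that a bounded trajectory comes arbitrarily close to a Galilean image of an equilibrium. Consider a smooth free solution whose density stays in a compact subset of $I$. It conserves mass and momentum, and
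\begin{equation}\label{energy}
\frac d{dt}\int\Big(\frac\rho2|u|^2+W(\rho)+\frac{\kappa}2|\nabla\rho|^2\Big)=-\int\big(2\mu|D_Su|^2+\nu(\dv u)^2\big)\leq-c\|\nabla u\|^2.
\end{equation}
For $d=1$ the inequality follows from $2\mu+\nu>0$. For $d\geq2$, the integrand is at least $2\mu|D^0u|^2$ by {\bf(H2)}, where $D^0u$ is the trace-free part of $D_Su$, and $\|D^0u\|^2\geq\frac12\|\nabla u\|^2$ on the torus.

\begin{lem}\label{high}
For such a solution, let $V=(\nabla\rho,u)$. There is a functional $\mathcal H$, comparable to $\|\nabla V\|^2$, such that
\begin{equation}\label{H1}
\frac{d\mathcal H}{dt}+c\|\nabla^2V\|^2\leq C\int\big(|\nabla V|^3+|V|^2|\nabla V|^2+|V|^6+|V|^2\big).
\end{equation}
The constants depend only on the compact range of the density.
\end{lem}

\begin{proof}
Let $g=\nabla\rho$ and $q=|V||\nabla V|+|V|^3+|V|$. With $\beta_1,\beta_2,\kappa$ evaluated at $\rho$, we have
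$$
\partial_tg=-\rho\nabla\dv u+O(q),\qquad\partial_tu=\beta_1\Delta u+\beta_2\nabla\dv u+\kappa\Delta g+O(q).
$$
We write $\approx$ for equality up to $O\big(\int q|\nabla^2V|+q^2+|\nabla V|^3\big)$. Decompose $\Delta u=\nabla\dv u+\varpi$, so that $\dv\varpi=0$. For any smooth function $k$, an integration by parts gives $\int k(\rho)\varpi\cdot\nabla\dv u\approx0$ and $\int k(\rho)\varpi\cdot\Delta g\approx0$. Therefore
\begin{align*}
\frac d{dt}\int\frac\kappa\rho(\dv g)^2&\approx2\int\kappa\,\Delta g\cdot\nabla\dv u,\\
\frac d{dt}\int|\nabla u|^2&\approx-2\int\big((\beta_1+\beta_2)|\nabla\dv u|^2+\beta_1|\varpi|^2+\kappa\,\Delta g\cdot\nabla\dv u\big),\\
\frac d{dt}\int\dv g\,\dv u&\approx-\int\kappa|\Delta g|^2+O\big(\|\nabla^2g\|\|\nabla^2u\|+\|\nabla^2u\|^2\big).
\end{align*}
Let $\mathcal H$ be the sum of the first two integrals and a small multiple of the third. Young's inequality gives \eqref{H1}.
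\end{proof}

\begin{lem}\label{limit}
If $U$ is a bounded trajectory, there are an equilibrium $\rho_e$, a vector $c$ and times $t_n\to\infty$ such that $U(t_n)\to(\rho_e,c)$ in $\bH^1$.
\end{lem}

\begin{proof}
Since $V$ is bounded in $H^1$ and $d\leq3$, the right-hand side of \eqref{H1} is $\lesssim1+\|\nabla^2V\|^{3/2}$. So the functions $U(n+\cdot)$ are bounded in $L^2(0,1;\bH^2)$, and then in $H^1(0,1;\bH^0)$ by the equation. By the Aubin-Lions lemma, a subsequence converges in $L^2(0,1;\bH^1)$ to some $(\rho_\infty,u_\infty)\in L^2(0,1;\bH^2)$, and the densities converge uniformly.

By \eqref{energy}, $\int_0^\infty\|\nabla u\|^2dt<\infty$, so $\nabla u_\infty=0$. By conservation of mass and momentum, $u_\infty$ is a constant $c$. Passing to the limit in the momentum equation gives $\nabla m(\rho_\infty)=0$. For almost every $t$, the function $\rho_\infty(t)\in H^3$ is then smooth by elliptic regularity, so it is an equilibrium. Along a further subsequence, $U(n+t)\to(\rho_\infty(t),c)$ in $\bH^1$ for almost every $t$.
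\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Apply Lemma \ref{limit} to both trajectories. We obtain two Galilean families $E_0$ and $E_1$ with the same mass, and times $t_n,\bar t_n\to\infty$, such that
$$
U^0(t_n)\to E_0(0,c_0),\qquad\overline U(\bar t_n)\to E_1(0,c_1).
$$
Take $h(t)=t$, so that $\xi''=0$ and no uniform force is needed. Let $\delta_*$ and $N_*$ be given by Lemma \ref{half} for $E_1(0,0)$. Fix $N\geq N_*$ so large that Lemma \ref{approx} brings $E_0(0,0)$ within $\delta_*$ of $E_1(0,0)$ in time $1$.

\step{Step 1: Acceleration.} We let the fluid evolve freely up to a large $t_n$. Item 1 of Lemma \ref{gal} then steers it into the family $E_0$, and item 2 steers it to $E_0(0,N\mathbf e)$.

\step{Step 2: Change of equilibrium.} We pass to the frame moving with velocity $N\mathbf e$, in which the state is $E_0(0,0)$. We apply Lemma \ref{approx} once, and then Lemma \ref{half} on $k$ successive unit intervals, each with the appropriate $y_0$. By \eqref{frame}, the force in the fixed frame is supported in $\omega$. The resulting state is within $2^{-k}\delta_*$ of $E_1(y,N\mathbf e)$ for some $y$.

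Since $N$ is fixed, we may choose $k$ with $2^{-k}\delta_*\leq\delta_{N|\mathbf e|}$. Item 1 of Lemma \ref{gal} then steers the state exactly into the family $E_1$.

\step{Step 3: Conclusion.} By item 2 of Lemma \ref{gal}, the state $E_1(0,c_1)$ can now be reached at every sufficiently large time. We reach it at time $\bar t_n$, with $n$ large. Apply Theorem \ref{T3} on a unit interval, around the free solution $E_1(tc_1,c_1)$, with $U_0=E_1(0,c_1)$ and $U_1=\overline U(\bar t_n)$. We obtain $U=\overline U$ at time $T_0=\bar t_n+1$. After $T_0$ we apply no control.
\end{proof}

\begin{rem}
Step 2 may be aimed at any smooth state $(\rho_1,u_1)$ of the right mass, with $y_0=-N\mathbf e$. So from a bounded trajectory one can approach $(\rho_1,u_1+N\mathbf e)$ as closely as desired, for large $N$. In particular, every smooth density profile of that mass can be approached.
\end{rem}

\begin{proof}[Proof of Theorem \ref{T2}]
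On $[0,T/2]$, take $h(t)=t^2(T/2-t)^2$ and $y_0=0$. Then $\xi$ and $\xi'$ vanish at both ends of the interval, so the two frames agree at these times. By Lemma \ref{approx} and \eqref{frame}, a control together with the force $Nh''(t)\mathbf e$ brings $U_0$ arbitrarily close to $\overline U(T/2)$. On $[T/2,T]$ we take $g=0$ and apply Theorem \ref{T3}.
\end{proof}

\section{The one-dimensional case}\label{S8}

\begin{proof}[Proof of Corollary \ref{C1}]
Consider the maximal smooth solution issued from a smooth state. Let $\Phi'=\sqrt{\kappa(1+W)}$. The energy is non-increasing, and
$$
2|\partial_x\Phi(\rho)|\leq\kappa(\partial_x\rho)^2+1+W(\rho).
$$
Since $\rho(t)$ takes its mean value at some point, $\Phi(\rho)$ is uniformly bounded. So $\rho$ stays in a compact subset of $I$, and $V=(\partial_x\rho,u)$ is bounded in $L^2$.

By the Gagliardo-Nirenberg inequalities, the right-hand side of \eqref{H1} is $\lesssim1+\|\partial_x^2V\|^{7/4}$, and $\mathcal H\lesssim1+\|\partial_x^2V\|$. Hence
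$$
\mathcal H'+c\mathcal H^2+c\|\partial_x^2V\|^2\leq C.
$$
Thus $V$ is bounded in $H^1\subset L^\infty$ uniformly in time, and $\partial_xV\in L^2(L^\infty)$ on bounded time intervals.

We now differentiate the equations and repeat the computation of Lemma \ref{high}. With the usual tame product estimates, the corresponding functional $\mathcal H_k$ of order $k$ satisfies
$$
\mathcal H_k'\leq C_k(1+\|\partial_xV\|_{L^\infty}^2)(1+\mathcal H_k).
$$
No Sobolev norm blows up in finite time, so the solution is a bounded trajectory. Theorem \ref{T1} applies.
\end{proof}

We finish with the example announced in the introduction.

\begin{prop}\label{obs}
Let $d=1$, $I=(1/2,2)$, $P=0$, $\mu=1/\rho$, $\nu=0$ and $\kappa=\rho^{-5}$. Assume that $\omega$ is not dense in $\T$. There is $T_1>0$ such that:
\begin{enumerate}
\item for large $|c|$, no control steers $(1,0)$ to $(1,c)$ in a time $T\leq T_1$;
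\item for some smooth initial state, no control yields a solution on $[0,T_1]$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $[-r,r]$ does not meet $\omega$. Consider a controlled solution with initial state $(1,u_0)$, and let $\Xi(t,y)$ be the flow of $u$. The specific volume $v=\partial_y\Xi=1/\rho$ lies in $(1/2,2)$. Since $\partial_x=\rho\,\partial_y$, we find $m=vv_{yy}-v_y^2/2$. Outside $\omega$, the momentum equation becomes
$$
\Xi_{tt}=2v_{ty}-v_{yyy}.
$$
Let $\psi\in\mathcal C_c^\infty(-r/8,r/8)$. As long as $|\Xi(t,y)|<r$ for $|y|\leq r/8$, we have $\frac d{dt}\int(\Xi_t\psi+2v\psi')=\int v\psi'''$. For $t\leq1$ this gives
\begin{equation}\label{mom}
\Big|\int\Xi_t\psi\,dy-\int u_0\psi\,dy\Big|\leq C_\psi,
\end{equation}
whatever the control and $u_0$ are.

Fix $\varphi\in\mathcal C_c^\infty(-r/8,r/8)$ with $\varphi\geq0$ and $\int\varphi=1$, and assume that $\int u_0\varphi=0$. By \eqref{mom}, $|\int\Xi\varphi|\leq r/8+C_\varphi t$. Since $v<2$, it follows that $|\Xi|\leq5r/8+C_\varphi t$ for $|y|\leq r/8$. By continuity, \eqref{mom} therefore holds up to $T_1=\min(1,r/(4C_\varphi))$.

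For item 1, take $u_0=0$ and $\psi=\varphi$. Reaching $(1,c)$ forces $|c|\leq C_\varphi$. For item 2, take $u_0=K\varphi'$ and $\psi=\varphi'$. Then
$$
\frac d{dt}\int v\varphi=-\int\Xi_t\varphi'\leq-K\|\varphi'\|^2+C_{\varphi'}.
$$
For large $K$, this is incompatible with $v\in(1/2,2)$ on $[0,T_1]$.
\end{proof}

\appendix
\section{Proof of the Carleman estimate}\label{AppA}

We prove Proposition \ref{stat}. Set
$$
Y=(\sigma,\dv z,\curl z),\qquad v=(Y,z),\qquad O=\|z\|_{H^3(\omega_0)}+\|\dot z\|_{H^1(\omega_0)}.
$$
We have $\|\nabla z\|^2=\|\dv z\|^2+\frac12\|\curl z\|^2$. Together with regularity for the Neumann problem, this shows that $\|v\|$ is a norm equivalent to $\|Z\|_X$. By Lemma \ref{gen},
\begin{equation}\label{reg}
\|v\|_{H^2}\lesssim\|Z\|_3\lesssim\|Z\|_X+\|\dot Z\|_X.
\end{equation}
The second equation of \eqref{adj} expresses $\nabla\sigma$ in terms of $z$ and $\dot z$, and $\sigma$ has mean zero on $\omega_0$. Hence
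\begin{equation}\label{loc}
\|v\|_{H^2(\omega_0)}+|c_Z|\lesssim O.
\end{equation}

\step{Step 1: Differential inequalities.} The first equation of \eqref{adj} gives $\Delta\dv z$. The divergence of the second then gives $\Delta\sigma$, and its curl gives $\Delta\curl z$. We only divide by $\kappa$, $\bar\rho$ and $\beta_1$, which do not vanish for $t\in\mathcal O$. Thus, pointwise,
\begin{equation}\label{pt}
|\Delta Y|\leq C\big(|\dot Y|+|c_Z|+|\nabla Y|+|\nabla^2z|+|\nabla z|+|z|\big),\qquad|\Delta z|\leq C|\nabla Y|.
\end{equation}

\step{Step 2: Weighted estimates.} Fix a ball $\omega_1\Subset\omega_0$. By \cite{FI}, there is a smooth function $\psi$ on $\overline M$ with no critical point outside $\omega_1$, such that $\psi\geq1$ if $M=\T$, while $\psi>0$ in $\Omega$ and $\psi=0$ on $\partial\Omega$ if $M=\Omega$. Set $\varphi=e^{\lambda\psi}\geq1$ and $|w|_s=\|e^{s\varphi}w\|$.

We use the classical Carleman estimate for the Laplacian \cite{FI,LRL}. For $\lambda\geq\lambda_0$, $s\geq s_0(\lambda)$, and $w\in H^2$ with compact support in $M\setminus\overline{\omega_1}$,
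\begin{equation}\label{carl}
\sum_{i=0}^2s^{3-2i}\lambda^{4-2i}\big|\varphi^{(3-2i+j)/2}\nabla^iw\big|_s^2\leq C\big|\varphi^{j/2}\Delta w\big|_s^2,\qquad j=0,1,
\end{equation}
with $C$ independent of $s$ and $\lambda$. The case $j=1$ follows by applying the case $j=0$ to $\varphi^{1/2}w$.

We apply \eqref{carl} to $Y$ with $j=0$, and to $z$ with $j=1$. Before doing so we multiply them by a cut-off function which vanishes near $\overline{\omega_1}$ and near $\partial M$, and which equals $1$ outside $\omega_0\cup\{s\psi<1\}$. Its derivatives of order $i$ are $O(s^i)$. On $\{s\psi<1\}$ we have $s\varphi\leq s+2\lambda$. By \eqref{reg} and \eqref{loc}, all the errors due to the cut-off, as well as $|c_Z|_s^2$, are bounded by a quantity of the form
$$
\mathcal R=C_\lambda s^5e^{2s}\big(\|Z\|_X+\|\dot Z\|_X\big)^2+e^{C_\lambda s}O^2.
$$
Using the second inequality of \eqref{pt}, we obtain
\begin{align*}
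s^3|Y|_s^2+s\lambda^2|\varphi^{1/2}\nabla Y|_s^2&\leq C|\Delta Y|_s^2+\mathcal R,\\
|\nabla^2z|_s^2+s^2|\nabla z|_s^2+s^4|z|_s^2&\leq Cs|\varphi^{1/2}\nabla Y|_s^2+\mathcal R\leq C\lambda^{-2}|\Delta Y|_s^2+\mathcal R.
\end{align*}
The first inequality of \eqref{pt} now gives $|\Delta Y|_s^2\leq C|\dot Y|_s^2+C\lambda^{-2}|\Delta Y|_s^2+\mathcal R$. We fix $\lambda$ large enough to absorb the middle term, and we get $s^3|v|_s^2\lesssim|\dot v|_s^2+\mathcal R$. With $n_s(Z)=e^{-s}|v|_s$, this yields
\begin{equation}\label{a}
n_s(Z)\leq Cs^{-3/2}n_s(\dot Z)+Cs^{5/2}\big(\|Z\|_X+s^{-3/2}\|\dot Z\|_X\big)+e^{Cs}O.
\end{equation}

\step{Step 3: The boundary layer.} Let $r=s^{-7/8}$. The trace inequality on the level sets of $\psi$ gives $\|v\|^2_{L^2(\{\psi<r\})}\lesssim r\|v\|\|v\|_{H^1}$. Hence
$$
\|v\|\lesssim\|v\|_{L^2(\{\psi\geq r\})}+r\|v\|_{H^1}.
$$
On $\{\psi\geq r\}$ we have $s\varphi\geq s+s^{1/8}$. By \eqref{reg} and interpolation, $\|v\|_{H^1}\lesssim s^{3/4}(\|Z\|_X+s^{-3/2}\|\dot Z\|_X)$. Therefore
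\begin{equation}\label{b}
\|Z\|_X\leq Ce^{-s^{1/8}}n_s(Z)+Cs^{-1/8}\big(\|Z\|_X+s^{-3/2}\|\dot Z\|_X\big).
\end{equation}

\step{Step 4: Conclusion.} Define $p_s=n_s+s^3\|\cdot\|_X$. Adding \eqref{a} and $s^3$ times \eqref{b}, we get
$$
p_s(Z)\leq Cs^{-3/2}p_s(\dot Z)+C\big(s^{-1/8}+s^3e^{-s^{1/8}}\big)p_s(Z)+e^{Cs}O.
$$
For large $s$ the middle term is absorbed, and \eqref{statest} follows.\qed

\section{Proof of Lemma \ref{gen}}\label{AppB}

After changing $a$ into $-a$ if necessary, we have $r:=-\alpha>0$ and $\gamma>0$. Let $\mathcal L$ be the operator associated with the form
$$
\mathfrak a(w,w)=\int r(\beta_1+\beta_2)|\dv w|^2+\tfrac12r\beta_1|\curl w|^2\geq c\|\nabla w\|^2.
$$
Lower-order terms such as $A_{\rm low}$ have relative bound zero, and they do not affect a regularity bootstrap. So it suffices to treat
$$
A(a,w)=\big(-\dv(rw),\ -r^{-1}\mathcal Lw-\nabla\pi\big),\qquad\pi=-\dv(\gamma\nabla a).
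$$

We use the classical $H^k$ theory of the Stokes system \cite{Ga}. It provides, for every $\pi$ of mean zero, a field $\Phi$ vanishing on $\partial M$ such that
\begin{equation}\label{bog}
\dv(r\Phi)=\pi,\qquad\|\Phi\|_{H^1}\lesssim\|\pi\|,\qquad\|\Phi\|\lesssim\|\pi\|_{(H^1)'}.
\end{equation}
Indeed, take for $r\Phi$ the Stokes velocity with zero force and divergence $\pi$. The last bound follows by duality from the $H^2$ regularity of the Stokes system.

\step{Step 1: Solvability.} Let $\Re\zeta\geq1$ and $G=(g_1,g_2)\in H$. The equation $(\zeta-A)(a,w)=G$ reads $a=(g_1-\dv(rw))/\zeta$, together with
\begin{equation}\label{weak}
\zeta\int rw\cdot\bar z+\mathfrak a(w,z)-\int\gamma\nabla a\cdot\nabla\dv(r\bar z)=\int rg_2\cdot\bar z.
\end{equation}
Here $w$ and $z$ range over the fields in $H^1$ which vanish on $\partial M$ and satisfy $\dv(r\,\cdot)\in H^1$. Since $\Re\zeta$ and $\Re\zeta^{-1}$ are positive, the Lax-Milgram lemma gives a unique solution.

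By \eqref{bog} and \eqref{weak}, $|\int\gamma\nabla a\cdot\nabla h|\lesssim\|h\|$ for all $h\in H^1$ of mean zero. So $\pi\in L^2$ and $\partial_na=0$. The pair $(w,\pi)$ solves
$$
\mathcal Lw+r\nabla\pi=r(g_2-\zeta w),\qquad\dv(rw)=g_1-\zeta a.
$$
After division by $r\beta_1$, this is a Stokes system up to lower-order terms. If $G\in\bH^k$, a bootstrap gives $w\in H^{k+2}$ and $\pi\in H^{k+1}$, and then $a\in H^{k+3}$.

\step{Step 2: The resolvent bound.} Let $n^2=\int\gamma|\nabla a|^2+r|w|^2$. Testing the two equations gives
$$
\zeta\int\gamma|\nabla a|^2=\int\gamma\nabla g_1\cdot\nabla\bar a-\int\bar\pi\dv(rw),\qquad
\zeta\int r|w|^2+\mathfrak a(w,w)=\int rg_2\cdot\bar w+\int\pi\dv(r\bar w).
$$
The real part of their sum gives $\|w\|_{H^1}^2\lesssim\|G\|_0n$. Taking moduli then gives
$$
|\zeta|n^2\lesssim\|G\|_0n+\|w\|_{H^1}\|\pi\|.
$$
Next we test the second equation with the field $\Phi$ of \eqref{bog}. Since $\|\pi\|_{(H^1)'}\lesssim n$, we get
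$$
\|\pi\|^2\lesssim|\zeta|n^2+\|w\|_{H^1}\|\pi\|+\|G\|_0n,
$$
and so $\|\pi\|^2\lesssim|\zeta|n^2+\|G\|_0n$. Combining these bounds,
$$
|\zeta|n^2\lesssim\|G\|_0n+(\|G\|_0n)^{1/2}(|\zeta|n^2)^{1/2}.
$$
Thus $|\zeta|n\lesssim\|G\|_0$ for $\Re\zeta\geq1$, and $A$ generates an analytic semigroup.\qed

\end{document}
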